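\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CZ}{\mathcal Z}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp regularity for physical and SRB measures]
{Sharp regularity for physical and SRB measures of singular hyperbolic attractors}
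\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a concave modulus of continuity. We prove that all singular hyperbolic attractors of $C^{1+\omega}$ vector fields, in any dimension $d\ge3$, have a physical measure if and only if $\liminf_{r\to0}(\log\log\frac1r)^{-1}\int_r^1\omega(t)\frac{dt}t=0$. This measure is then unique and attracts almost every point of the basin. They all have an SRB measure, again unique, if and only if $\int_0^1\omega(t)^2\log\frac1t\,\frac{dt}t<\infty$. Both conditions are weaker than Dini's.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Background}

The purpose of this paper is to find exactly how smooth a vector field must be for its singular hyperbolic attractors to have a physical measure, and for them to have an SRB measure. The two answers are different.

For $C^2$ Axiom A attractors, Bowen and Ruelle \cite{BR} constructed one measure with both properties: it describes the time averages of Lebesgue typical orbits, and it is absolutely continuous along unstable manifolds. Singular hyperbolic attractors, such as the Lorenz attractor, contain singularities accumulated by regular orbits. For them, existence and uniqueness of the SRB measure were proved by Ara\'ujo, Pacifico, Pujals and Viana \cite{APPV} in dimension three, and by Leplaideur and Yang \cite{LY} for $C^2$ vector fields in any dimension. Crovisier, Yang and Zhang \cite{CYZ} lowered the regularity to $C^{1+\alpha}$ and showed that the basin has full measure. Ara\'ujo \cite{Ar} obtained finitely many physical measures without transitivity. In the $C^1$ class there is always a measure satisfying the entropy formula \cite{CYZ}, and physical measures exist for generic vector fields \cite{CWYZ}. To our knowledge, H\"older continuity of the derivative was the weakest regularity known to give the theorem of \cite{LY} for every attractor.

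Without singularities, the classical sufficient condition is Dini continuity of the derivative. See \cite{FJ} for expanding maps, \cite{Bou} for hyperbolic attractors of diffeomorphisms, and the recent work \cite{DGT} on $C^{1+\mathrm{Dini}}$ diffeomorphisms. Some condition is needed \cite{Bo75,GS,CQ}. In symbolic dynamics, square summability conditions have been used for $g$-measures \cite{JO} and for Dyson potentials \cite{JOP}.

The proof in \cite{LY} rests on the Ledrappier--Young theorem \cite{LeY} and on the absolute continuity of the strong stable foliation. The usual proofs of both need bounded distortion, which is lost below the Dini class. We use neither result. We estimate the partition function of the geometric potential up to the size of the distortion, by splitting orbits into a good and a bad part as Climenhaga and Thompson do \cite{CT}. Uniqueness then comes from counting the times at which an orbit can switch from one measure to another. This idea and the logarithmic condition that it requires are due to Pavlov \cite{Pav}, who extended Bowen's argument \cite{Bo74} for expansive systems with specification. Here no specification is assumed, and a volume argument takes its place. For absolute continuity we keep the partitions of \cite{LeY}, but we bound the relative entropy with respect to leaf volume one dyadic scale at a time.

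\subsection{Settings and the statement of the results}

Let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$ of dimension $d\ge 3$, with flow $\varphi_t$. A compact invariant set $\La$ is \emph{attracting} if $\La=\bigcap_{t\ge0}\varphi_t(\overline U)$ for some open neighborhood $U$. Its basin $B(\La)$ consists of the points whose forward orbit converges to $\La$. An \emph{attractor} is an attracting set containing a dense forward orbit.

The set $\La$ is \emph{singular hyperbolic} if there are a continuous invariant splitting $T_\La M=E^{ss}\oplus F^{cu}$, with $\dim F^{cu}\ge2$, and constants $C,\lambda>0$ such that, for $x\in\La$ and $t>0$,
\begin{itemize}
\item $\|D\varphi_t|_{E^{ss}(x)}\|\le Ce^{-\lambda t}$;
\item $\|D\varphi_t|_{E^{ss}(x)}\|\,\|D\varphi_{-t}|_{F^{cu}(\varphi_tx)}\|\le Ce^{-\lambda t}$;
\item $|\det D\varphi_t|_\Pi|\ge C^{-1}e^{\lambda t}$ for every $2$-plane $\Pi\subset F^{cu}(x)$.
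\end{itemize}
We write $\Sing$ for the set of zeros of $X$ in $\La$. It may be empty, and its points need not be hyperbolic.

\begin{definition}
The \emph{basin} of an invariant probability measure $\mu$ on $\La$ is the set of points $x$ whose time averages $\frac1T\int_0^T\delta_{\varphi_tx}\,dt$ converge to $\mu$. The measure is \emph{physical} if its basin has positive volume. It is an \emph{SRB measure} if it has a positive Lyapunov exponent almost everywhere and its conditional measures on unstable manifolds are absolutely continuous with respect to leaf volume.
\end{definition}

Unstable manifolds exist almost everywhere in this $C^1$ setting; see Appendix~\ref{app}. An SRB measure gives no mass to $\Sing$, where the conditional measures would be atoms.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. The field $X$ is $C^{1+\omega}$ if, locally in smooth charts, $\|DX(x)-DX(y)\|\le C\omega(|x-y|)$. By Gronwall's inequality each $\varphi_t$ is then $C^{1+\omega}$. We consider two conditions:
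\begin{gather}
\liminf_{r\to0}\ \frac1{\log\log(1/r)}\int_r^1\omega(t)\,\frac{dt}t=0,\tag{P}\label{P}\\
\int_0^1\omega(t)^2\log\frac1t\ \frac{dt}t<\infty.\tag{S}\label{S}
\end{gather}
We shall see that \eqref{S} implies \eqref{P}.

\begin{theorem}\label{th-main}
Let $\La$ be a singular hyperbolic attractor of a $C^{1+\omega}$ vector field, in any dimension.
\begin{enumerate}
\item If \eqref{P} holds, then $\La$ supports a unique physical measure $\mu$. It is ergodic, its support is $\La$, and its basin has full volume in $B(\La)$. No other measure on $\La$ is an SRB measure.
\item If \eqref{S} holds, then $\mu$ is an SRB measure, hence the unique one.
\end{enumerate}
\end{theorem}

Neither condition can be weakened, for any modulus and in any dimension.

\begin{theorem}\label{th-sharp}
Let $d\ge3$ and let $\omega$ be a modulus. Each of the following occurs for a singular hyperbolic attractor, containing singularities, of some $C^{1+\omega}$ vector field on a closed $d$-manifold.
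\begin{enumerate}
\item If \eqref{P} fails: the attractor has no physical measure.
\item If \eqref{P} fails and $N\ge 2$ is given: the attractor has $N$ distinct ergodic measures which are both physical and SRB.
\item If \eqref{S} fails: the attractor has no SRB measure.
\end{enumerate}
\end{theorem}

For example, suppose that near $0$
\[
\omega(t)=\frac1{\log(1/t)\,(\log\log(1/t))^{\beta}}.
\]
The Dini condition $\int_0^1\omega(t)\,dt/t<\infty$ means $\beta>1$. The theorem of Leplaideur and Yang holds exactly when $\beta>1/2$. A physical measure always exists, and is always unique, exactly when $\beta>0$.

We obtain Theorem~\ref{th-main} together with a statement which does not need transitivity.

\begin{theorem}\label{th-set}
Let $\La$ be a singular hyperbolic attracting set of a $C^{1+\omega}$ vector field, and assume \eqref{P}. Then the physical measures on $\La$ are ergodic, their basins are open up to null sets, and these basins cover almost all of $B(\La)$. There are finitely many such measures if the singularities are hyperbolic. If \eqref{S} holds, they are exactly the ergodic SRB measures on $\La$.
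\end{theorem}

\subsection{Thermodynamical formalism}\label{ssec-thermo}

Until the end of Section~\ref{sec-unique}, $\La$ is a singular hyperbolic attracting set of a $C^{1+\omega}$ vector field. Put
\[
f=\varphi_1,\qquad V=-\log|\det Df|_{F^{cu}}|,\qquad S_nV=\sum_{k=0}^{n-1}V\circ f^k .
\]
Invariance and ergodicity refer to the flow unless a map is named.

Multiplying $X$ by a positive constant does not affect our statements. We take this constant large enough for the estimates (N1)--(N3) of the appendix to hold. An ergodic measure is ergodic for $\varphi_t$ for all but countably many $t$ \cite{PS}. So, whenever an argument concerns one or two ergodic measures, \emph{we also choose the constant so that they are ergodic for every $f^n$, $n\ge1$}. We then fix a positive integer $L\ge\|\nabla X\|_\infty$, so that $|X(\varphi_tx)|\le e^{L|t|}|X(x)|$.

By Lemma~\ref{lem-ruelle}, every $f$-invariant probability $\nu$ on $\La$ satisfies
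\begin{equation}\label{eq-ruelle}
h_\nu(f)+\int V\,d\nu\le-4\,\nu(\Sing).
\end{equation}
An invariant probability $\mu$ on $\La$ is an \emph{equilibrium state} if $h_\mu(f)+\int V\,d\mu=0$. This notion does not depend on the constant chosen above. By \eqref{eq-ruelle}, an equilibrium state gives no mass to $\Sing$, and almost all its ergodic components are equilibrium states.

\begin{lemma}[\cite{CYZ}]\label{lem-cyz}
For Lebesgue almost every $x\in B(\La)$, every limit of the time averages of $x$ is an equilibrium state. In particular, ergodic equilibrium states exist.
\end{lemma}

\begin{proof}
Theorem F of \cite{CYZ} concerns a $C^1$ diffeomorphism $f$ and a compact invariant set with a dominated splitting $E\oplus F$. It states that, for Lebesgue almost every $x$ whose orbit converges to this set, each limit $\nu$ of $\frac1n\sum_{k<n}\delta_{f^kx}$ satisfies $h_\nu(f)\ge\int\log|\det Df|_F|\,d\nu$. A limit of the time averages of the flow has the form $\int_0^1(\varphi_t)_*\nu\,dt$ for such a $\nu$. It has the same entropy as $\nu$ and gives the same integral to $V$. Now use \eqref{eq-ruelle}.
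\end{proof}

Distortion over $n$ steps is measured by
\[
g(n)=1+\sum_{k=0}^n\omega(e^{-k})=o(n).
\]
Condition \eqref{P} says that $\liminf g(n)/\log n=0$, and \eqref{S} says that $\sum n\,\omega(e^{-n})^2<\infty$. By the Cauchy--Schwarz inequality, \eqref{S} gives $g(n)=O(\sqrt{\log n})$, and so implies \eqref{P}.

Let $d_n(x,y)=\max_{0\le k\le n}d(f^kx,f^ky)$, and let $B_n(x,r)\subset M$ be the open $d_n$-ball. A set is $(n,\eps)$-separated if its points are at mutual $d_n$-distance at least $\eps$. For a finite set $E\subset\La$ and any set $A\subset\La$, define
\[
\|E\|_n=\sum_{x\in E}e^{S_nV(x)},\qquad Z_n(A,\eps)=\inf\sum_i\sup_{A_i}e^{S_nV},
\]
where the infimum is over finite covers of $A$ by sets $A_i\subset\La$ of $d_n$-diameter less than $\eps$. The $A_i$ may be taken closed. We use two elementary facts.
\begin{itemize}
\item[(Z1)] $Z_n$ is subadditive in $A$, and $Z_{n+k}(A\cap f^{-n}A',\eps)\le Z_n(A,\eps)Z_k(A',\eps)$.
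\item[(Z2)] Every $(n,\eps)$-separated $E\subset A$ has $\|E\|_n\le Z_n(A,\eps)$. Some $(n,\eps/3)$-separated $E\subset A$ has $\|E\|_n\ge\frac12Z_n(A,\eps)$.
\end{itemize}
For the last assertion, pick $x\in A$ where $e^{S_nV}$ is at least half its supremum, remove $B_n(x,\eps/3)$ from $A$, and repeat.

The sets on which we control the local geometry are
\[
\La_{\ell,n}=\{y\in\La:\ |X(f^{-k}y)|\ge e^{-\ell-k}\text{ for }0\le k\le n\},\qquad \La_\ell=\bigcap_{n}\La_{\ell,n}.
\]
The letters $C,c$ denote positive constants which may change from line to line. They may depend on objects fixed beforehand, such as $\ell$, $\eps$ or a measure, but not on the length of an orbit segment.

\subsection{Plan of the proof}

In Section~\ref{sec-bounds} we bound $Z_n$ from above and from below. In Section~\ref{sec-srb} we show that, under \eqref{S}, ergodic equilibrium states are SRB measures. In Section~\ref{sec-unique} we show that, under \eqref{P}, they are physical, and we deduce Theorems~\ref{th-main} and~\ref{th-set}. Section~\ref{sec-sharp} proves Theorem~\ref{th-sharp}. Appendix~\ref{app} contains the facts on distortion and invariant manifolds that we use; it is independent of Sections~\ref{sec-bounds}--\ref{sec-sharp}.

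\section{Bounds for the partition function}\label{sec-bounds}

No condition on $\omega$ is needed in this section.

\subsection{Upper bound for $Z_n$}

Given $\ell$, put $\CG_0=\CB_0=\La$ and, for $n\ge1$,
\[
\CG_n=f^{-n}\La_{\ell,n},\qquad \CB_n=\La\setminus(\CG_1\cup\dots\cup\CG_n).
\]
On $\CG_n$ we have a version of the volume lemma of \cite{BR}.

\begin{lemma}\label{lem-volume}
Given $\ell$ and $r>0$, there is $C$ such that
\[
\Leb B_n(x,r)\ge e^{-Cg(n)}e^{S_nV(x)}\qquad(n\ge1,\ x\in\CG_n).
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $y=f^nx$, fix a small $\eta>0$, and let $D$ be the part of the disc $W_n(y)$ of Lemma~\ref{lem-disc} which lies over the $\eta$-ball of $F^{cu}(y)$. For $u\in E^{ss}(x)$ with $|u|\le\eta$, let $Q_u$ be the image by $\exp_x$ of a disc of small fixed radius in $u+F^{cu}(x)$.

For $w\in D$, the stable disc $W^{ss}(f^{-n}w)$ meets $Q_u$ at one point $\pi_u(w)$, which depends continuously on $w$. By (N3) and \eqref{eq-back}, there is $|\tau|\le C\eta$ with
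\[
d(f^k\pi_u(w),f^k\varphi_\tau x)\le C\eta\,(e^{-k}+e^{k-n})\qquad(0\le k\le n).
\]
So $\pi_u(D)\subset B_n(x,r)$ if $\eta$ is small. By Lemma~\ref{lem-dist}, the Jacobian of $f^n|_{Q_u}$ is at most $e^{Cg(n)-S_nV(x)}$ on $\pi_u(D)$.

Moreover $d(f^n\pi_u(w),w)\le C\eta e^{-n}$. By a degree argument, the projection of $f^n\pi_u(D)$ to $F^{cu}(y)$ covers the ball of radius $\eta/2$. Hence the volume of $\pi_u(D)$ in $Q_u$ is at least $c\,e^{-Cg(n)+S_nV(x)}$. Integrate over $u$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $\gamma=1/(L+1)$ and $\eps>0$. If $\ell$ is large enough, then $Z_n(\CB_n,\eps)\le Ce^{-\gamma n}$ for all $n$.
\end{lemma}

\begin{proof}
We first show that, for $x\in\CB_n$, at least $\gamma n$ times $k\in[0,n]$ satisfy $|X(f^kx)|<e^{-\ell}$. We may assume that some time in $[0,n]$ does not. Put $a_k=\max\{0,-\ell-\log|X(f^kx)|\}$, so that $|a_{k+1}-a_k|\le L$. On each maximal interval $I$ of $\{k\in[0,n]:a_k>0\}$ we have $a_k\le L\,\#I$. For every $j\in[1,n]$ there is $k\le j$ with $a_k>j-k$, because $x\notin\CG_j$. The times $k\in I$ can serve at most $(L+1)\,\#I$ values of $j$. This proves the claim.

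The sets $\CB_n$ decrease with $\ell$. If the lemma fails, (Z2) gives $\ell_i,n_i\to\infty$ and $(n_i,\eps/3)$-separated subsets $E_i$ of the corresponding sets $\CB_{n_i}$ with $\|E_i\|_{n_i}\ge e^{-\gamma n_i}$. Let $\sigma_i$ be the probability on $E_i$ with weights proportional to $e^{S_{n_i}V}$, and let $\nu$ be a limit of $\frac1{n_i}\sum_{k<n_i}f^k_*\sigma_i$. Misiurewicz's proof of the variational principle \cite[proof of Theorem 9.10]{Wal} shows that $h_\nu(f)+\int V\,d\nu\ge-\gamma$. By the claim, $\nu\{|X|\le e^{-\ell}\}\ge\gamma$ for every $\ell$, so $\nu(\Sing)\ge\gamma$. This contradicts \eqref{eq-ruelle}.
\end{proof}

\begin{proposition}\label{prop-upper}
For every $\eps>0$ there is $C$ such that $Z_n(\La,\eps)\le e^{Cg(n)}$ for all $n$.
\end{proposition}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem-gap}. The balls $B_j(x,\eps/6)$ centered on a $(j,\eps/3)$-separated set are disjoint. So Lemma~\ref{lem-volume} and (Z2) give $Z_j(\CG_j,\eps)\le e^{Cg(j)}$. We have $\CG_j\cap f^{-j}\CG_k\subset\CG_{j+k}$. Therefore, if $j\le n$ is the largest index with $x\in\CG_j$, then $f^jx\in\CB_{n-j}$. By (Z1),
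\[
Z_n(\La,\eps)\le\sum_{j=0}^nZ_j(\CG_j,\eps)Z_{n-j}(\CB_{n-j},\eps)\le Ce^{Cg(n)} .
\]
The constant factor is absorbed because $g\ge1$.
\end{proof}

\subsection{Lower bound for $Z_n$}

\begin{lemma}\label{lem-generator}
Let $\mu$ be ergodic with $\mu(\La_\ell)>0$. For $\eps$ small enough, the following holds for all $n\ge1$. Let $\CA$ be a finite partition of $\La$ into sets of $d_n$-diameter less than $\eps$ with $\mu$-null boundaries, and let $\xi=\bigvee_{k\ge0}f^{kn}\CA$. Then $\xi(y)\subset W^u_{loc}(y)$ for almost every $y\in\La_\ell$, and $\CA$ is a generator for $(f^n,\mu)$.
\end{lemma}

\begin{proof}
Almost every $y\in\La_\ell$ has a backward $f^n$-orbit which accumulates on all of $\supp\mu$. Take such a $y$ and $z\in\xi(y)$. By Lemma~\ref{lem-bracket}, $z\in W(y)$. Put $\tau=\tau_y(z)$. Then $|\tau|\le C\eps$ and $d(f^{-k}z,f^{-k}\varphi_\tau y)\to0$.

Let $q\in\supp\mu$ be such that neither $q$ nor $\varphi_\tau q$ is on a boundary. If $f^{-k_in}y\to q$ with $k_i\to\infty$, then $f^{-k_in}z\to\varphi_\tau q$. Hence $q$ and $\varphi_\tau q$ lie in the same element of $\CA$. Thus the elements of $\CA$ are $\varphi_\tau$-invariant modulo $\mu$. If $\tau\ne0$, almost every flow orbit has diameter at most $\eps+2|\tau|\,\|X\|_\infty\le C\eps$. For small $\eps$ this is impossible, since almost every orbit is dense in $\supp\mu$, which is not a point. So $\tau=0$, that is, $z\in W^u_{loc}(y)$.

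Almost every $x$ has infinitely many iterates $f^{kn}x$, $k>0$, of the above kind. By \eqref{eq-back}, the diameter of $f^{-kn}\xi(f^{kn}x)$ tends to $0$. So $\CA$ generates.
\end{proof}

\begin{proposition}\label{prop-lower}
Let $\mu$ be an ergodic equilibrium state and let $\eps$ be small enough. For every $n\ge1$ and every finite Borel partition $\{A_i\}$ of $\La$,
\begin{equation}\label{eq-entropy}
\sum_i\mu(A_i)\log\frac{Z_n(A_i,\eps)}{\mu(A_i)}\ge0 .
\end{equation}
Consequently, for each $a>0$ there is $C$ such that every Borel set $A\subset\La$ with $\mu(A)\ge a$ contains an $(n,\eps/3)$-separated set $E$ with $\|E\|_n\ge e^{-Cg(n)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-ruelle}, $\mu(\La_\ell)>0$ for some $\ell$. Take $\eps$ as in Lemma~\ref{lem-generator}. Every finite Borel partition $\CA$ of $d_n$-diameter less than $\eps$ satisfies $H_\mu(\CA)\ge nh_\mu(f)$. For null boundaries this is because $\CA$ generates. In general, replace the elements by disjoint neighborhoods, with null boundaries, of compact subsets of nearly full measure, and cut the small remainder with a fixed fine partition with null boundaries. This changes $H_\mu(\CA)$ as little as we wish. Therefore
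\[
0=nh_\mu(f)+\int S_nV\,d\mu\le\sum_{Q\in\CA}\mu(Q)\log\frac{\sup_Qe^{S_nV}}{\mu(Q)} .
\]
Build $\CA$ from nearly optimal covers of the sets $A_i$, and apply Jensen's inequality inside each $A_i$. This gives \eqref{eq-entropy}.

For the partition $\{A,\La\setminus A\}$, Proposition~\ref{prop-upper} and \eqref{eq-entropy} give $\mu(A)\log Z_n(A,\eps)\ge-\log2-Cg(n)$. Conclude with (Z2).
\end{proof}

\section{The existence of ergodic SRB measures}\label{sec-srb}

In this section we prove that ergodic SRB measures are equilibrium states, and that the converse holds under \eqref{S}.

\subsection{A partition subordinate to unstable manifolds}\label{ssec-xi}

Let $\mu$ be ergodic with $\mu(\La_\ell)>0$. Take $\CA$ as in Lemma~\ref{lem-generator} with $n=1$, generated by finitely many balls of $M$. For almost every choice of their radii,
\[
\sum_k\mu\{x:\dist(x,\partial\CA)\le e^{-k}\}<\infty .
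\]
Put $\xi=\bigvee_{k\ge0}f^k\CA$ and $\xi_n=f^{-n}\xi$. Each atom of $\xi$ splits into finitely many atoms of $\xi_n$.

By the Borel--Cantelli lemma and \eqref{eq-back}, $\xi(y)$ contains a neighborhood of $y$ in $W^u_{loc}(y)$ for almost every $y\in\La_\ell$. Iterating and using Lemma~\ref{lem-generator}, we see that almost every atom $\xi(x)$ is a subset of $W^u(x)$ of finite volume containing a neighborhood of $x$. For almost every $x$ we also have
\begin{equation}\label{eq-diam}
\diam\xi_n(x)\le Ce^{-2k}\qquad\text{whenever }0\le k\le n\text{ and }f^kx\in\La_\ell .
\end{equation}
Let $\mu_x$ be the conditional measures of $\mu$ on $\xi$. The function $-\log\mu_x(\xi_n(x))$ is the $n$th Birkhoff sum of $-\log\mu_x(\xi_1(x))$. The integral of the latter is $h_\mu(f)$, since $\CA$ generates.

On unstable manifolds we use the measure $m$ which gives a frame $v_1,\dots,v_p$ the volume $|X\wedge v_1\wedge\dots\wedge v_p|$. It has a positive continuous density with respect to leaf volume, and the Jacobian of $f$ with respect to $m$ is exactly $e^{-V}$. Put $\kappa_n(x)=m(\xi_n(x))\in(0,\infty)$, and let $m_x$ be the normalized restriction of $m$ to $\xi(x)$.

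\begin{lemma}\label{lem-srb-eq}
Every SRB measure on $\La$ is an equilibrium state.
\end{lemma}

\begin{proof}
Backward time averages are constant on unstable manifolds, so almost all ergodic components of an SRB measure are SRB measures. We may thus assume that $\mu$ is ergodic and use the partition above. By the martingale theorem, $\mu_x(\xi_n(x))/m_x(\xi_n(x))$ has a finite positive limit almost everywhere. Hence $-\frac1n\log\kappa_n(x)\to h_\mu(f)$. When $f^nx\in\La_\ell$, Lemma~\ref{lem-dist} gives
\[
\kappa_n(x)=e^{S_nV(x)+O(g(n))}\,\kappa_0(f^nx).
\]
By recurrence, $\log\kappa_0(f^nx)$ is bounded along a sequence of such times. So $h_\mu(f)=-\int V\,d\mu$.
\end{proof}

\subsection{Return times}

\begin{lemma}\label{lem-tail}
Assume \eqref{S}, and let $\mu$ be an ergodic equilibrium state. For some $\ell$ with $\mu(\La_\ell)>0$,
\[
\mu\{x:\ f^jx\notin\La_\ell\text{ for }1\le j\le n\}\le Cn^{-3}\qquad(n\ge1).
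\]
\end{lemma}

\begin{proof}
Take $\eps$ from Proposition~\ref{prop-lower}, and then $\ell$ from Lemma~\ref{lem-gap}, large enough that $\mu(\La_\ell)>0$. Let $s=n^5$ and $N=sn$. For $I\subset\{0,\dots,s-1\}$, let $A_I$ be the set of $x$ such that, among these indices, $f^{in}x\in\CB_n$ exactly when $i\in I$. By (Z1) and Proposition~\ref{prop-upper},
\[
Z_N(A_I,\eps)\le(Ce^{-\gamma n})^{\#I}e^{Cg(N)(\#I+1)} .
\]
Add $\sum_I\mu(A_I)\,\#I=s\,\mu(\CB_n)$ to both sides of \eqref{eq-entropy} and use Jensen's inequality:
\[
s\,\mu(\CB_n)\le\log\sum_Ie^{\#I}Z_N(A_I,\eps)\le Cg(N)+Cs\,e^{-\gamma n+Cg(N)} .
\]
As $g(N)=O(\sqrt{\log n})$, we get $\mu(\CB_n)\le Cn^{-4}$.

Now let $x$ belong to the set in the statement. Almost surely there is a least $k\ge0$ with $f^{-k}x\in\La_\ell$. Since $f^j(\La_\ell\cap\CG_j)\subset\La_\ell$, we have $f^{-k}x\in\CB_{n+k}$. Sum over $k$.
\end{proof}

\subsection{Proof of the absolute continuity}

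\begin{proposition}\label{prop-ac}
If \eqref{S} holds, every ergodic equilibrium state $\mu$ is an SRB measure.
\end{proposition}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem-tail} and $\xi$ as in Subsection~\ref{ssec-xi}. Let
\[
D_n=\int\log\frac{\mu_x(\xi_n(x))}{m_x(\xi_n(x))}\,d\mu(x)=-nh_\mu(f)+\int\log\frac{\kappa_0}{\kappa_n}\,d\mu .
\]
This is the mean relative entropy of $\mu_x$ with respect to $m_x$ on the partition $\xi_n$. So $D_0=0$ and $D_n$ is nondecreasing. We show that it is bounded.

$\bullet$ \emph{One step.} Put $\psi=V\circ f^{-1}$. Let $\EE_n$ denote the average over $\xi_n(x)$ with respect to $m$, and let $o_n(x)$ be the oscillation of $\psi$ on $\xi_n(x)$. A change of variables gives $\kappa_{n+1}\circ f^{-1}=\kappa_n\,\EE_n(e^\psi)$, whence
\[
0\le\log\frac{\kappa_n}{\kappa_{n+1}}\circ f^{-1}=(\log\kappa_n\circ f^{-1}-\log\kappa_n)-\log\EE_n(e^\psi).
\]
The coboundary in parentheses is bounded below. By Birkhoff's theorem and recurrence, it is integrable with integral zero. Since $h_\mu(f)=-\int\psi\,d\mu$, Jensen's inequality gives
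\begin{equation}\label{eq-step}
D_{n+1}-D_n=\int\big(\psi-\log\EE_n(e^\psi)\big)\,d\mu\le\int(\psi-\EE_n\psi)\,d\mu .
\end{equation}

$\bullet$ \emph{Two scales.} Let $n<n'$ and let $A$ be an atom of $\xi_n$. The measures $\mu_x$ and $m_x$, conditioned on $A$, give two probability vectors on the atoms of $\xi_{n'}$ in $A$. Let $H_A$ be the relative entropy of the first with respect to the second. By the chain rule, the $\mu$-mean of $H_A$ is $D_{n'}-D_n$.

The function $\EE_{n'}\psi$ is constant on these atoms. On $A$, its oscillation is at most $o_n$ and its $m$-average is $\EE_n\psi$. By Pinsker's inequality its two averages differ by at most $o_n\sqrt{H_A}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-pinsker}
\int(\EE_{n'}\psi-\EE_n\psi)\,d\mu\le\|o_n\|_{L^2(\mu)}\sqrt{D_{n'}-D_n}.
\end{equation}

$\bullet$ \emph{Summation.} Put $\Delta_j=D_{2^{j+1}}-D_{2^j}$ and $u_j=2^j\|o_{2^j}\|_{L^2(\mu)}$. By Lemma~\ref{lem-tail}, outside a set of measure $Cn^{-3}$ the orbit visits $\La_\ell$ at some time in $(n/2,n]$. So \eqref{eq-diam} and Lemma~\ref{lem-dist} give
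\[
\|o_n\|_{L^2(\mu)}^2\le C\omega(e^{-an})^2+Cn^{-3}
\]
for some $a>0$. By \eqref{S} and Cauchy condensation, $u=(u_j)$ belongs to $\ell^2$.

By \eqref{eq-diam}, $\EE_n\psi\to\psi$ boundedly almost everywhere. For $2^j\le n<2^{j+1}$, expand $\psi-\EE_n\psi$ telescopically along $n,2^{j+1},2^{j+2},\dots$ and apply \eqref{eq-pinsker}. Summing \eqref{eq-step} over these $n$ yields
\[
\Delta_j\le\sum_{i\ge j}2^{j-i}u_i\sqrt{\Delta_i}.
\]
Also $\Delta_i\le u_i$, directly from \eqref{eq-step}. Hence, for every $J$,
\[
\sum_{j\le J}\Delta_j\le2\|u\|_{\ell^2}\Big(\sum_{j\le J}\Delta_j\Big)^{1/2}+2\|u\|_{\ell^\infty}^{3/2}.
\]
It follows that $\sup_nD_n<\infty$.

$\bullet$ \emph{Conclusion.} By monotone convergence, for almost every $x$ the martingale $z\mapsto\mu_x(\xi_n(z))/m_x(\xi_n(z))$ is bounded in $L\log L(m_x)$, and so is uniformly integrable. Thus $\mu_x\ll m_x$ on the $\sigma$-algebra generated by the partitions $\xi_n$. This $\sigma$-algebra contains every Borel subset of $\{z\in\xi(x):\diam\xi_n(z)\to0\}$, a set of full $\mu_x$-measure. So $\mu_x\ll m_x$. Lemma~\ref{lem-ruelle} provides the positive exponent.
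\end{proof}

\section{The equilibrium state is unique and physical}\label{sec-unique}

We assume \eqref{P} throughout this section, in the form
\begin{equation}\label{eq-P}
\sup_n\ n\,e^{-Cg(n)}=\infty\qquad\text{for every }C.
\end{equation}

Let $\mu$ be an ergodic equilibrium state and let $\eps$ be small. Choose $\ell$ with $\mu(\La_\ell)>0$, and a small open ball $O\subset M$ centered at a point of the support of $\mu|_{\La_\ell}$. For $j\ge1$, $x\in f^{-j}(O\cap\La_\ell)$ and $z\in O$, use the bracket of Lemma~\ref{lem-bracket} to define
\[
x*_jz=f^{-j}[f^jx,z]\in\La .
\]
If $O$ is small enough, Lemmas~\ref{lem-dist}, \ref{lem-disc} and~\ref{lem-bracket} give the following for $w=x*_jz$ and all $k\ge0$.
\begin{itemize}
\item[(G1)] $f^jw\in\La_{\ell+1}\cap W^{ss}(z)$, $\ d_j(w,x)<\eps/9$ and $d_k(f^jw,z)<\eps/9$.
\item[(G2)] $|S_jV(w)-S_jV(x)|\le Cg(j)$. If $z\in\La$, then also $|S_kV(f^jw)-S_kV(z)|\le Cg(k)$.
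\end{itemize}

\begin{lemma}\label{lem-open}
For every ergodic equilibrium state $\mu$ there is an open set $O_\mu\subset M$, with $\mu(O_\mu)>0$, all of whose forward orbits converge to $\supp\mu$.
\end{lemma}

\begin{proof}
Take $O_\mu=O$. It suffices to show that $W^{ss}(z)$ meets $\supp\mu$ for each $z\in O$. Otherwise, choose $z$ and $0<r<\eps/18$ such that these two compact sets are at distance more than $4r$.

Let $K=O\cap\La_\ell\cap\supp\mu$. Proposition~\ref{prop-lower} gives $(j,\eps/3)$-separated sets $E_j\subset f^{-j}K$ with $\|E_j\|_j\ge e^{-Cg(j)}$. By (G1), the union
\[
Y_j=\bigcup_{x\in E_j}B_j(x*_jz,r)
\]
is disjoint. By (G2) and Lemma~\ref{lem-volume}, applied with $\ell+1$, we have $\Leb Y_j\ge e^{-Cg(j)}$.

At time $j$, a point of $Y_j$ is at distance more than $3r$ from $\supp\mu$. By \eqref{eq-back} and the invariance of $\supp\mu$, at time $k\le j$ it is within $r+Ce^{-2(j-k)}$ of $\supp\mu$. So for a large fixed $q$ the sets $Y_q,Y_{2q},\dots$ are disjoint. Then $\lfloor n/q\rfloor e^{-Cg(n)}\le\Leb M$ for all $n$, contrary to \eqref{eq-P}.
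\end{proof}

The next proof adapts the argument of \cite{Pav}.

\begin{lemma}\label{lem-same}
Two ergodic equilibrium states with the same support are equal.
\end{lemma}

\begin{proof}
Suppose that $\mu\ne\nu$ are two such measures. Take a continuous $\psi$ on $\La$ with $\int\psi\,d\mu=0$ and $\int\psi\,d\nu=1$. Choose $\eps$ small enough for Proposition~\ref{prop-lower} to apply to both measures, and such that $\psi$ varies by less than $1/10$ at distance $\eps$. Take $\ell$ and $O$ as above for $\mu$. Then $\nu(O)>0$. By Birkhoff's theorem there are $q\ge1$ and sets $K\subset O\cap\La_\ell$ and $K'\subset O\cap\La$, with $\mu(K)>0$ and $\nu(K')>0$, such that
\[
S_k\psi(f^{-k}y)<\tfrac1{10}k,\qquad S_k\psi(z)>\tfrac9{10}k\qquad(k\ge q,\ y\in K,\ z\in K').
\]

Fix $n$, and let $j\in(0,n)$ be a multiple of $q$. Proposition~\ref{prop-lower} gives a $(j,\eps/3)$-separated set $E\subset f^{-j}K$ and an $(n-j,\eps/3)$-separated set $E'\subset K'$, with $\|E\|_j$ and $\|E'\|_{n-j}$ at least $e^{-Cg(n)}$. By (G1) and (G2), the points $x*_jz$, for $(x,z)\in E\times E'$, are distinct and form an $(n,\eps/9)$-separated set $F_j$ with $\|F_j\|_n\ge e^{-Cg(n)}$.

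Let $j<j'$ be two such multiples. Over the times in $[j,j')$, the average of $\psi$ exceeds $8/10$ for points of $F_j$ and is below $2/10$ for points of $F_{j'}$. So the sets $F_j$ are disjoint and their union is $(n,\eps/9)$-separated. By (Z2) and Proposition~\ref{prop-upper},
\[
(n/q-1)\,e^{-Cg(n)}\le Z_n(\La,\eps/9)\le e^{Cg(n)} ,
\]
contrary to \eqref{eq-P}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-main} and~\ref{th-set}]
Let $\mu,\nu$ be ergodic equilibrium states with $\supp\nu\subset\supp\mu$. Then $O_\nu$ contains a $\mu$-generic point, so $\supp\mu\subset\supp\nu$ by Lemma~\ref{lem-open}, and $\mu=\nu$ by Lemma~\ref{lem-same}. Hence $\mu$ is the only equilibrium state carried by $\supp\mu$.

The open set $U_\mu=\bigcup_{t\ge0}\varphi_{-t}O_\mu$ contains the basin of $\mu$. Conversely, by Lemmas~\ref{lem-cyz} and~\ref{lem-open}, for almost every $x\in U_\mu$ all limits of the time averages are equilibrium states carried by $\supp\mu$, and so equal $\mu$. Thus $\mu$ is physical and its basin is $U_\mu$ up to a null set. The open sets $U_\mu$ are therefore pairwise disjoint, and there are at most countably many of them.

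By Lemma~\ref{lem-cyz}, the orbit of almost every $x\in B(\La)$ accumulates on the whole support of some ergodic equilibrium state $\mu$, and then $x\in U_\mu$. So the basins cover almost all of $B(\La)$, and the physical measures are exactly the ergodic equilibrium states. By Lemma~\ref{lem-srb-eq} and Proposition~\ref{prop-ac}, under \eqref{S} these are exactly the ergodic SRB measures.

If the singularities are hyperbolic, the $C^1$ flow is entropy expansive on $\La$ \cite[Theorem A]{PYY}, so $\nu\mapsto h_\nu(f)$ is upper semicontinuous. A limit $\nu$ of distinct ergodic equilibrium states $\mu_i$ would then be an equilibrium state, so $\nu(U_\mu)>0$ for some $\mu$. This would give $\mu_i(U_\mu)>0$ for all large $i$, which is impossible since $\mu_i(U_{\mu_i})=1$. Theorem~\ref{th-set} is proved.

If $\La$ is an attractor, a point with dense forward orbit lies in every $U_\mu$. So there is only one equilibrium state $\mu$. The orbit of this point accumulates on all of $\La$ and converges to $\supp\mu$, so $\supp\mu=\La$. By Lemma~\ref{lem-srb-eq}, no other measure is an SRB measure. This proves Theorem~\ref{th-main}.
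\end{proof}

\section{The two conditions are necessary}\label{sec-sharp}

We first realize any expanding circle map as the quotient of a singular hyperbolic attractor, with no loss of regularity. We then construct the circle maps needed for Theorem~\ref{th-sharp}.

\subsection{From circle maps to attractors}

The construction is a variant of the geometric Lorenz models \cite{GW,BPV}. Fix an orientation preserving homeomorphism $h$ of $\T=\R/\mathbb Z$ which is a smooth diffeomorphism away from $0$ and equals $\sgn(x)\sqrt{|x|}$ near $0$. Both $h$ and $h^{-1}$ preserve null sets.

\begin{proposition}\label{prop-real}
Let $d\ge3$, and let $R:\T\to\T$ be $C^{1+\omega}$ with $R'>1$ and $R(0)=0$. There is a $C^{1+\omega}$ vector field on a closed $d$-manifold having a singular hyperbolic attractor $\La$, with singularities, with the following properties.
\begin{enumerate}
\item Near $\La$, the return map to a cross-section $\Sigma\subset\T\times\R^{d-2}$ is a skew product over $T=hRh^{-1}$. The fibres lie in strong stable manifolds, and the return map is undefined only over $\CZ=T^{-1}(0)\setminus\{0\}$.
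\item If $\La$ has an SRB measure, then $R$ has an absolutely continuous invariant probability.
\item If $\La$ has a physical measure, then the Birkhoff averages under $R$ of every continuous function converge on a set of positive Lebesgue measure.
\end{enumerate}
\end{proposition}

\begin{proof}
$\bullet$ \emph{The map $T$.} Let $A(x)=xq(x)$ be a germ of increasing $C^{1+\omega}$ diffeomorphism at $0$, so that $q(x)=\int_0^1A'(tx)\,dt$. The derivative of $hAh^{-1}$ at $u$ is $A'(x)/\sqrt{q(x)}$ with $x=u|u|$. So $hAh^{-1}$ is again a germ of $C^{1+\omega}$ diffeomorphism. It follows that $T$ is a $C^{1+\omega}$ local diffeomorphism outside the finite nonempty set $\CZ$. It also follows that, near $c\in\CZ$, $T(c+x)=A_c(h(x))$ for a germ $A_c$ of $C^{1+\omega}$ diffeomorphism.

$\bullet$ \emph{A flow on a surface.} Take a collar of $\T$ and, for each $c\in\CZ$, a collar of an auxiliary circle, and join the two by a $1$-handle. We get a compact oriented surface $Q$ with a smooth gradient-like field $Y$, which enters through $\T$ and the auxiliary circles and exits through one circle $\Gamma$. Each handle contains one saddle, where $Y=2x\partial_x-z\partial_z$, and one stable separatrix of this saddle starts at $c$.

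The transition map $\theta:\T\setminus\CZ\to\Gamma$ preserves orientation. Its image is a union of arcs whose closures are disjoint closed arcs. On each side of $c$, $\theta(c+x)$ is a smooth function of $\sqrt{|x|}$ with nonzero derivative. Hence $T\circ\theta^{-1}$ extends to a $C^{1+\omega}$ immersion of a closed arc $\Gamma'\subsetneq\Gamma$ containing these closures in its interior. Write this immersion as $H\circ\chi$, where $H:\Gamma'\to\T$ is a smooth immersion and $\chi$ is an orientation preserving $C^{1+\omega}$ diffeomorphism of $\Gamma$ preserving $\Gamma'$.

Add to $Q$ a collar $\Gamma\times[0,1]$ with the field whose orbits are $t\mapsto(s+\zeta(t)(\chi(s)-s),t)$. Here $\zeta$ is smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Now $Y$ is $C^{1+\omega}$ and smooth near the boundary, and the new transition map satisfies $T=H\circ\theta$.

$\bullet$ \emph{Gluing.} Let $\BB$ be the closed unit ball of $\R^{d-2}$, with a unit vector $e_1$. On $Q\times\BB$ take the field $(Y,-by)$, with $b>0$ large. Let $\eta:\Gamma'\to[0,1/2]$ be a smooth diffeomorphism. For small $\eps$,
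\[
G(s,y)=(H(s),\ \eta(s)e_1+\eps y)
\]
embeds $\Gamma'\times\BB$ in the interior of $\T\times\BB$. The same formula embeds a longer and wider box. Closing up the strip inside this box, extend $G$ to a smooth embedding of $\Gamma\times\BB$. Glue the exit $\Gamma\times\BB$ to its image, using flow coordinates across the seam.

The resulting compact space is forward invariant. The set $\La$ of points having a full orbit lies in its interior, so $\La$ is attracting. Orbits in $\La$ cross the seam only over the interior of $\Gamma'$, which gives (1). To obtain a closed manifold, double a compact smooth neighborhood of $\La$ and cut the field off away from $\La$.

$\bullet$ \emph{Transitivity.} Let $x$ have a dense forward $T$-orbit, and let $z\in\T\times\BB$ lie over $x$. Since the return map contracts fibres, the orbit of $z$ accumulates on every point of $\La\cap\Sigma$ having infinitely many backward returns. It also accumulates on both unstable separatrices of each singularity. Every orbit of $\La$ either has infinitely many backward returns or lies in the unstable manifold of a singularity. So the limit set of $z$ is $\La$. In particular $\La\cap\Sigma$ projects onto $\T$, and $z$ can be chosen in $\La$.

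$\bullet$ \emph{Singular hyperbolicity.} The bundle $E^{ss}$ tangent to $\BB$ is invariant over $\La$ and contracted at rate at least $b$. The cocycle induced on $TM/E^{ss}$ and its inverse have exponential growth rates bounded independently of $b$. For large $b$, the graph transform thus gives a two-dimensional invariant complement $F^{cu}$ which dominates $E^{ss}$.

By compactness, area in $F^{cu}$ is uniformly expanded as soon as its growth rate is positive for every ergodic measure. At a singularity this rate is $2-1$. For any other ergodic measure, a typical orbit crosses $\Sigma$ with positive frequency, and $n$ returns multiply area by a factor comparable to $(T^n)'(x)$. We have $T'(0)=\sqrt{R'(0)}>1$. If $x\ne0$, the orbit of $x$ avoids $\CZ$, hence $0$, and $(T^n)'(x)\ge c(x)(\min R')^n$ because $\inf h'>0$. So the rate is positive.

$\bullet$ \emph{Measures.} Let $\pi$ be the projection to $\T$ of a thin flow box over $\Sigma$. An invariant measure $\mu$ with $\mu(\Sing)=0$ gives positive mass to this box, and the image by $\pi$ of its restriction is $T$-invariant. Unstable manifolds are transverse to $\ker D\pi=\R X\oplus E^{ss}$. So this image is absolutely continuous when $\mu$ is an SRB measure, which proves (2).

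If $\mu$ is physical, then $\mu(\Sing)=0$ by Lemma~\ref{lem-cyz}, and its basin meets $\Sigma$ in a set of positive measure. Given a continuous $\psi$ on $\T$, let $\tilde\psi$ be $\psi\circ\pi$ times a bump function, of integral one, of the time coordinate of the box. If $(x,y)\in\Sigma$ is in the basin, the averages of $\psi$ along the $T$-orbit of $x$ converge to $\int\tilde\psi\,d\mu/\int\tilde1\,d\mu$. This proves (3).
\end{proof}

\subsection{Examples when \eqref{P} fails}

We use Cantor sets of positive measure, as in Bowen's horseshoe \cite{Bo75}, in a family where their measure is very unstable. The use of Baire's theorem to turn such instability into divergence of time averages appears in \cite{Tal}.

Since $g(n)\ge c\log n$, we can fix $K$ so large that
\begin{equation}\label{eq-K}
\prod_{k\le n}\Big(1+\frac K{16}\,\omega(e^{-2k})\Big)\ge c\,n^2 .
\end{equation}
Our parameter is a closed set $P\subset[0,1]$ containing $0$. We call it \emph{tame} if $0$ is isolated in it. For a small $l_0>0$, put
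\begin{gather*}
\beta_P(t)=K\,\frac{\omega(t)}t\,\dist(t,P),\qquad r_P(t)=2t+\int_0^t\beta_P,\\
l_n=r_P^{-n}(l_0),\qquad\Theta(P)=\sum_{n\ge0}2^{n+1}l_n ,
\end{gather*}
with $\beta_P(0)=0$. We have $0\le\beta_P\le K\omega$, and $\beta_P$ is locally Lipschitz for $t>0$, with $|\beta_P'(t)|\le2K\omega(t)/t$. Treating the cases $t-s\ge t/2$ and $t-s<t/2$ separately, we get $|\beta_P(t)-\beta_P(s)|\le2K\omega(t-s)$ for $s<t$. Each $l_n$ is continuous in $P$ for the Hausdorff metric.

\begin{lemma}\label{lem-family}
For small $l_0$ there is a nonempty compact family $\CF$ of parameters on which $\Theta\le1$, such that the tame parameters with $\Theta<1$ and those with $\Theta=1$ are both dense in $\CF$.
\end{lemma}

\begin{proof}
We always have $r_P(l)\ge2l$. If $\dist(t,P)\ge t/2$ on $[l/2,l]$, then $r_P(l)\ge2l(1+K\omega(l)/16)$. Since $r_P(t)\le3t$ for small $t$, we also have $l_n\ge e^{-2n}$ for large $n$, uniformly in $P$. Suppose that $\dist(t,P)\ge t/2$ outside at most $p$ of the intervals $[2^{-i-1},2^{-i}]$. Then \eqref{eq-K} gives $2^nl_n\le C_pn^{-2}$, which justifies the uses of dominated convergence below.

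First, $\Theta(\{0\})<1$ if $l_0$ is small. Let $\CF$ be the closure of the set of tame parameters with $\Theta<1$. By Fatou's lemma, $\Theta\le1$ on $\CF$. Let $P$ be tame with $\Theta(P)<1$. For small $\eps>0$ we have $\Theta(P\cup\{\eps\})<1$. The function $s\mapsto\Theta(P\cup[s,\eps])$ is continuous on $(0,\eps]$. It tends to infinity as $s\to0$, because $2^nl_n$ is eventually constant when $s=0$. The largest $s$ at which it equals $1$ gives a tame parameter in $\CF$, within $\eps$ of $P$.
\end{proof}

For $P\in\CF$, construct a Cantor set $\CK_P\subset[0,1]$ by removing, for each $n\ge0$, a central gap of length $2l_n$ from each of the $2^n$ intervals of generation $n$. Its measure is $1-\Theta(P)$. The integral of
\begin{equation}\label{eq-der}
2+\beta_P(\dist(x,\CK_P))
\end{equation}
over a gap of length $2l_{n+1}$ is $2r_P(l_{n+1})=2l_n$. So each of the two intervals of generation one is mapped onto $[0,1]$ by a primitive of \eqref{eq-der}. These two maps act on $\CK_P$ as the shift, with derivative $2$.

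Given $P_1,\dots,P_N\in\CF$, place $N$ equally spaced copies of $[0,1]$ on a circle of length $2N$, carrying the sets $\CK_i=\CK_{P_i}$. On the $l_0/2$-neighborhood of each interval of generation one, let $R$ be the primitive just described. On each remaining arc, let $R'$ be the affine interpolation of its boundary values plus a positive multiple of a tent function. Choose the multiple so that $R$ is continuous and makes a large fixed number of extra turns on this arc. Then $R$ is a $C^{1+\omega}$ circle map with $R'\ge2$, and it depends continuously on $(P_i)\in\CF^N$. It has a fixed point outside the copies of $[0,1]$. Taking this point as origin and rescaling the circle, we may apply Proposition~\ref{prop-real}.

\begin{proof}[Proof of Theorem~\ref{th-sharp}(2)]
Take all $\Theta(P_i)<1$. Normalized Lebesgue measure $\nu_i$ on $\CK_i$ is the $(\frac12,\frac12)$-Bernoulli measure of the shift. Over $h(\CK_i)$ the return map has a horseshoe. Let $\mu_i$ be the suspension of its Bernoulli measure. The $\mu_i$ are ergodic and distinct.

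The points of the horseshoe with a given past lie on a $C^1$ curve tangent to $F^{cu}$, and the conditional measure on this curve projects to $h_*\nu_i\ll\Leb$. The local unstable manifolds of the flow are $C^1$ graphs over such curves, in the time direction. So $\mu_i$ is an SRB measure. Its basin contains the orbits of the fibres over almost every point of $h(\CK_i)$, so $\mu_i$ is physical by Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem-absorb}
If all $P_i$ are tame and $\CK=\bigcup_i\CK_i$ has positive measure, then almost every $R$-orbit enters $\CK$.
\end{lemma}

\begin{proof}
Put $\varrho=\dist(\cdot,\CK)$ and $Y=\bigcup_nR^{-n}\CK$. Near $0$, all $r_{P_i}$ equal the convex function $r(t)=2t+K\int_0^t\omega$. Choose $\delta>0$ such that $\varrho\circ R=r\circ\varrho$ and $R'=2+K\omega\circ\varrho\le3$ wherever $\varrho\le2\delta$.

Let $x\notin Y$. There are infinitely many $n$ with $\varrho(R^nx)\ge\delta$. For such an $n$, let $I\ni x$ be the interval mapped by $R^n$ onto the arc of radius $\delta/2$ around $R^nx$. For $y\in I$ and $k\le n$ we have $|R^kx-R^ky|\le2^{k-n}\delta/2$. We claim that
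\[
\sum_{k<n}|\log R'(R^kx)-\log R'(R^ky)|\le C .
\]
The times with $\varrho(R^kx)\ge\delta$ contribute a bounded amount, because $R'$ is Lipschitz on $\{\varrho\ge\delta/2\}$. The other times form maximal intervals $[a,b]$, with $b<n$ and $\varrho(R^bx)\ge\delta/3$. On such an interval, let $s_k\le t_k$ be the two numbers $\varrho(R^kx)$ and $\varrho(R^ky)$. Both evolve under $r$. We have $s_b\ge\delta/12$, so $\eta:=t_b/s_b-1\le6\cdot2^{b-n}$. Convexity of $r$ gives $t_k/s_k\le1+\eta$, and concavity of $\omega$ then gives
\[
\omega(t_k)-\omega(s_k)\le2\eta\,\big(\omega(s_k)-\omega(s_k/2)\big).
\]
The intervals $(s_k/2,s_k)$ are disjoint. So $[a,b]$ contributes at most $C2^{b-n}$, and the claim follows.

Every arc of length $\delta$ covers the circle after a bounded number of iterates, and hence meets $Y$ in measure at least $c$. By the claim, $\Leb(I\cap Y)\ge c\Leb I$. Thus the complement of $Y$ contains none of its density points, and it is a null set.
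\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}(1)]
Take $N=2$ and a continuous $\psi$ with values in $[0,1]$, equal to $0$ on the first copy of $[0,1]$ and to $1$ on the second. Let $a_n(P_1,P_2)$ be the Lebesgue mean of $\frac1n\sum_{k<n}\psi\circ R^k$. It is continuous on $\CF^2$.

If both parameters are tame and $\Theta(P_1)<1=\Theta(P_2)$, almost every orbit enters $\CK_1$ by Lemma~\ref{lem-absorb}, so $a_n\to0$. With the roles exchanged, $a_n\to1$. Both cases are dense by Lemma~\ref{lem-family}. By Baire's theorem, some pair satisfies $\liminf a_n=0$ and $\limsup a_n=1$. For this pair, the Birkhoff averages of $\psi$ tend to $0$ almost everywhere along one subsequence, and to $1$ along another. Apply Proposition~\ref{prop-real}(3).
\end{proof}

\subsection{An example when \eqref{S} fails}

We change the coordinate of the doubling map $E(x)=2x$ by a singular measure, built from majority functions on long blocks of digits. Such functions were used for $g$-measures by Bramson and Kalikow \cite{BK}.

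\begin{proof}[Proof of Theorem~\ref{th-sharp}(3)]
$\bullet$ \emph{Amplitudes.} For $j\ge1$ put $n_j=4^j$, $w_j=\omega(e^{-3n_j})$ and $v_j'=n_j(w_j-w_{j+1})$. Since \eqref{S} fails, $(n_jw_j)\notin\ell^2$. As $n_jw_j=\sum_{i\ge j}4^{j-i}v_i'$, Young's inequality shows that $(v_j')\notin\ell^2$. Let $v_j=\min\{1,v_j'\}$ if $v_j'\ge1/n_j$, and $v_j=0$ otherwise. Then $\sum v_j^2=\infty$.

$\bullet$ \emph{Almost invariant functions.} Let $\rho_0,\rho_1,\dots\in\{\pm1\}$ encode the binary digits of $x\in\T$. Choose $b_n:\T\to[-1,1]$, with Lipschitz constant at most $C2^n$, within $1/20$ of $\sgn(\rho_0+\dots+\rho_{n-1})$ in $L^2$. For $n=n_j$ put
\[
G_j=\frac1n\sum_{k=n}^{2n-1}b_n\circ E^k .
\]
Then $|G_j|\le1$, its Lipschitz constant is at most $C8^{n}$, and $|G_j-G_j\circ E^s|\le2\min\{1,s/n\}$.

Let $\widehat G_j$ be the conditional expectation of $G_j$ given the first $4n$ digits. It depends only on the digits with index in $[n_j,n_{j+1})$, and $|G_j-\widehat G_j|\le C2^{-n}$. We have $\int|\rho_0+\dots+\rho_{n-1}|\ge\sqrt{n/3}$, by comparing second and fourth moments. So the scalar product of $\widehat G_j$ with the centered unit vector $(2n)^{-1/2}\sum_{i=n}^{3n-1}\rho_i$ is at least $6^{-1/2}-1/20>1/3$. Thus $\widehat G_j$ has variance at least $1/9$.

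$\bullet$ \emph{The measure.} Let $\sigma$ be a weak limit, as $J\to\infty$, of the probabilities with density proportional to $\exp\sum_{j\le J}v_jG_j$. Up to a factor bounded above and below, $\sigma$ equals the product measure obtained by using the $\widehat G_j$ instead. The Hellinger affinity of its $j$th factor with the uniform measure is
\[
\int e^{v_j\widehat G_j/2}\Big/\Big(\int e^{v_j\widehat G_j}\Big)^{1/2}\le1-c\,v_j^2 ,
\]
by the variance bound. The product of these affinities is zero, so $\sigma\perp\Leb$ by Kakutani's theorem \cite{Kak}.

Put $\phi=-\log2+\sum_jv_j(G_j-G_j\circ E)$. The series converges uniformly and its sum is at most $2/3$, so $\phi<0$. Each approximating measure is fixed by the dual transfer operator of the corresponding partial sum. Passing to the limit, $\sigma(EA)=\int_Ae^{-\phi}\,d\sigma$ whenever $E$ is injective on $A$. So every dyadic interval $I$ of length $2^{-s}$ satisfies
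\begin{equation}\label{eq-dyadic}
|\log(2^s\sigma(I))|\le2\sum_jv_j\min\{1,s/n_j\}=o(s).
\end{equation}
Hence $\Phi(x)=\sigma([0,x])$ is a homeomorphism, and $R=\Phi E\Phi^{-1}$ is $C^1$ with $R'=e^{-\phi\circ\Phi^{-1}}>1$.

An absolutely continuous $R$-invariant probability would give an $E$-invariant probability $\nu\ll\sigma$. By \eqref{eq-dyadic} and the martingale theorem, $\nu$ would have entropy $\log2$, so $\nu=\Leb$. This contradicts $\sigma\perp\Leb$.

$\bullet$ \emph{Regularity.} It remains to show that $|\phi(x)-\phi(y)|\le C\omega(t)$ when the arc $[x,y]$ has small measure $t=\sigma([x,y])$. Let $j$ be the largest index with $v_j\ne0$ and $e^{-3n_j}\ge t$. The terms of $\phi$ with $i>j$ contribute at most
\[
4\sum_{i>j,\ v_i\ne0}(w_i-w_{i+1})\le4\,\omega(t).
\]
The terms with $i\le j$ contribute at most $C8^{n_j}|x-y|$.

The arc contains a dyadic interval of length $2^{-s}\ge|x-y|/4$. If $2^{-s}>t$, then $s<6n_i$ for every $i>j$ with $v_i\ne0$, and \eqref{eq-dyadic} gives $2^{-s}\le Ce^{2j}t$. So $|x-y|\le Ce^{2j}t$ in all cases. On the other hand $w_j\ge n_j^{-2}$, because $v_j\ne0$. By concavity, and since $e^3>8$,
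\[
\omega(t)\ge t\,e^{3n_j}w_j\ge t\,e^{3n_j}n_j^{-2}\ge c\,t\,8^{n_j}e^{2j}.
\]
Thus $R$ is $C^{1+\omega}$, and Proposition~\ref{prop-real}(2) completes the proof.
\end{proof}

\appendix
\section{Distortion and invariant manifolds}\label{app}

\subsection{Cones, stable discs and Lyapunov exponents}

Regard $\widehat\La=\{F^{cu}(x):x\in\La\}$ as a compact subset of the Grassmann bundle of $M$, which we equip with a Riemannian distance. After multiplying $X$ by any large enough constant, we can choose a compact neighborhood $U$ of $\La$, with $f(U)\subset U$ and $\bigcap_nf^nU=\La$, and a small compact neighborhood $\CC$ of $\widehat\La$ lying over $U$, with the following properties.
\begin{itemize}
\item[(N1)] $Df(\CC)\subset\CC$ and $\bigcap_nDf^n(\CC)=\widehat\La$. The map $Df$ multiplies area by at least $e^4$ on every $2$-plane contained in an element of $\CC$.
\item[(N2)] If $x\in\La$ and $\Pi\in\CC$ is based at $z$, then
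\[
\dist(Df\,\Pi,F^{cu}(fx))\le\tfrac12\dist(\Pi,F^{cu}(x))+C\omega(d(z,x)).
\]
\item[(N3)] Each $z\in U$ is the center of a compact $C^1$ disc $W^{ss}(z)$ of uniform size, nearly tangent to $E^{ss}$ and depending continuously on $z$. We have $fW^{ss}(z)\subset W^{ss}(fz)$, and $d(f^nw,f^nz)\le Ce^{-n}d(w,z)$ for $w\in W^{ss}(z)$ and $n\ge0$.
\end{itemize}
Property (N1) is the usual invariant cone field. For (N2), transport $\Pi$ to $x$. This changes its image by at most $C\omega(d(z,x))$, and by domination $Df(x)$ contracts distances near $F^{cu}(x)$. Property (N3) is the $C^1$ stable manifold theorem along forward orbits in $U$; see \cite{HPS,AM}.

\begin{lemma}\label{lem-ruelle}
We have $X(x)\in F^{cu}(x)$ on $\La$. If an $f$-invariant probability $\nu$ on $\La$ has $\nu(\Sing)=0$, then $\nu(\bigcup_\ell\La_\ell)=1$, one Lyapunov exponent along $F^{cu}$ is zero, and the others are positive. Inequality \eqref{eq-ruelle} holds for every $f$-invariant probability on $\La$.
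\end{lemma}

\begin{proof}
The $E^{ss}$-component of $X$ is invariant and bounded in the past, so it vanishes. Off $\Sing$, the function $\log|X|\circ f-\log|X|$ is bounded. By Birkhoff's theorem and recurrence, $\frac1n\log|X(f^{\pm n}x)|\to0$ almost everywhere. This gives $\nu(\bigcup_\ell\La_\ell)=1$ and the zero exponent. The sum of any two exponents along $F^{cu}$ is positive, so the others are positive. Ruelle's inequality now gives $h_\nu(f)+\int V\,d\nu\le0$. A measure on $\Sing$ has zero entropy, and $V\le-4$ by (N1). So \eqref{eq-ruelle} follows by affinity.
\end{proof}

\subsection{Distortion}

\begin{lemma}\label{lem-dist}
There is $a>0$ such that $|V(x)-V(y)|\le C\omega(d(x,y)^a)$ on $\La$. Moreover, for each $K\ge1$ there is $C$ with the following property. If $x\in\La$, $|\tau|\le1$, $\Pi\in\CC$ is based at $z$, and
\[
d(f^kz,f^k\varphi_\tau x)\le K(e^{-k}+e^{k-n})\qquad(0\le k\le n),
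\]
then $\big|\log|\det Df^n|_\Pi|+S_nV(x)\big|\le Cg(n)$.
\end{lemma}

\begin{proof}
For one step we have
\[
\big|\log|\det Df|_\Pi|+V(x)\big|\le C\dist(\Pi,F^{cu}(x))+C\omega(d(z,x)).
\]
Iterating (N2) from time $-k$ gives
\[
\dist(F^{cu}(x),F^{cu}(y))\le C2^{-k}+C\omega(e^{Lk}d(x,y)).
\]
Choosing $k$ with $e^{Lk}$ comparable to $d(x,y)^{-1/2}$ proves the first assertion.

The chain rule gives $|S_nV(\varphi_\tau x)-S_nV(x)|\le C$, so we may assume $\tau=0$. Summing (N2) and using the concavity of $\omega$, we get
\[
\sum_{k<n}\dist(Df^k\Pi,F^{cu}(f^kx))\le C+C\sum_{k<n}\omega(d(f^kz,f^kx))\le Cg(n).
\]
Now sum the one-step estimate.
\end{proof}

\subsection{Center-unstable discs}

Working at a scale proportional to $|X|$ goes back to Liao; see \cite{GY}. We prove the version that we need.

\begin{lemma}\label{lem-disc}
For each $\ell$ there are $\delta,C>0$ such that, for every $N$ and $y\in\La_{\ell,N}$, there is a $C^1$ disc $W_N(y)\ni y$ with the following properties. In the exponential chart at $y$, it is a graph of small slope over the closed $\delta$-ball of $F^{cu}(y)$. The tangent spaces of $f^{-N}W_N(y)$ belong to $\CC$. For each $w\in W_N(y)$ there is $\tau$ such that
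\begin{equation}\label{eq-back}
|\tau|\le Cd(w,y),\qquad d(f^{-n}w,f^{-n}\varphi_\tau y)\le Ce^{-2n}d(w,y)\quad(0\le n\le N).
\end{equation}
For $y\in\La_\ell$ there is such a graph $W(y)\subset\La_{\ell+1}$, tangent to $F^{cu}$, on which \eqref{eq-back} holds for all $n\ge0$. There $\tau=\tau_y(w)$ is a $C^1$ function with $d\tau_y(X)=1$.
\end{lemma}

\begin{proof}
Let $x=f^{-N}y$. Let $\Sigma$ be the image by $\exp_x$ of the ball of radius $\rho|X(x)|$ in $F^{cu}(x)\cap X(x)^\perp$. Since $X$ is Lipschitz, for a small uniform $\rho$ the map $(t,p)\mapsto\varphi_tp$ immerses $[-\rho,\rho]\times\Sigma$ with tangent spaces in $\CC$. Let $D$ be the image of this immersed disc by $f^N$. The field $X$ is tangent to $D$.

$\bullet$ Suppose that $z\in D$ satisfies
\begin{equation}\label{eq-slow}
|X(f^{-n}z)|\ge e^{-\ell-1-n}\qquad(0\le n\le N).
\end{equation}
For a unit vector $v\in T_zD$, write $Df^{-n}v=a_n(v)X+v_n$ with $v_n\perp X$. By (N1), $|v_n|\,|X(f^{-n}z)|\le Ce^{-4n}$, so $|v_n|\le Ce^{-3n}$. Since $Df^{-1}v_n=(a_{n+1}-a_n)X+v_{n+1}$, we get $|a_{n+1}-a_n|\le Ce^{-2n}$. Therefore
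\[
|a_N(v)|\le C,\qquad |Df^{-n}(v-a_N(v)X)|\le Ce^{-2n}.
\]

$\bullet$ Let $c(s)$ be a unit speed curve in $D$, starting at $y$, of length at most $2\delta$, along which \eqref{eq-slow} holds. Put $\tau(s)=\int_0^sa_N(c')$. The derivative of $f^{-n}\varphi_{-\tau(s)}c(s)$ is $D\varphi_{-\tau}Df^{-n}(c'-a_N(c')X)$. Hence
\[
|\tau(s)|\le Cs,\qquad d(f^{-n}\varphi_{-\tau(s)}c(s),f^{-n}y)\le Cs\,e^{-2n}.
\]
For small $\delta$, this and $y\in\La_{\ell,N}$ imply \eqref{eq-slow} at $c(s)$ with strict inequality. By continuity, \eqref{eq-slow} holds along every curve of length at most $2\delta$ from $y$.

Along such a curve, the coordinate $p\in\Sigma$ has speed at most $C|v_N|\le Ce^{-3N}$. The coordinate $t$ has speed at most $|a_N|+C|v_N|/|X|\le C$. Since $|X(x)|\ge e^{-\ell-N}$, the curve stays away from the boundary of $D$ if $\delta$ is small. The tangent spaces of $D$ are in $\CC$. So $D$ contains the required graph $W_N(y)$, and \eqref{eq-back} holds on it.

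$\bullet$ Let $y\in\La_\ell$. A subsequence of the graphs $W_N(y)$ converges uniformly. Their tangent spaces lie in $Df^N(\CC)$, which shrinks to $\widehat\La$. So the convergence is $C^1$, and the limit $W(y)$ lies in $\La$ and is tangent to $F^{cu}$. By \eqref{eq-slow}, $W(y)\subset\La_{\ell+1}$.

On $W(y)$ the $1$-forms $a_n$ converge uniformly to a continuous form $a_\infty$ with $a_\infty(X)=1$, and the estimates above hold with $N=\infty$. If two short curves from $y$ to $w$ give the values $\tau$ and $\tau'$, then
\[
c\,|\tau-\tau'|\,|X(f^{-n}w)|\le d(\varphi_{-\tau}f^{-n}w,\varphi_{-\tau'}f^{-n}w)\le Ce^{-2n}
\]
for all $n$, so $\tau=\tau'$. Thus $\tau$ defines a $C^1$ function $\tau_y$ with $d\tau_y=a_\infty$.
\end{proof}

For $y\in\La_\ell$ we put $W^u_{loc}(y)=\tau_y^{-1}(0)$. It is a $C^1$ hypersurface of $W(y)$ transverse to $X$, of finite volume once $\delta$ is slightly decreased.

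\begin{lemma}\label{lem-bracket}
For each $\ell$ there is $\eps>0$ with the following property. If $y\in\La_\ell$ and $d(z,y)\le\eps$, then $W(y)\cap W^{ss}(z)$ is a single point $[y,z]$, within $Cd(y,z)$ of $y$ and $z$. If moreover $d(f^{-n}z,f^{-n}y)\le\eps$ for all $n\ge0$, then $z\in W(y)$.
\end{lemma}

\begin{proof}
The first assertion holds because the two discs have uniform size and are uniformly transverse. For the second, let $w=[y,z]$. By \eqref{eq-back}, $d(f^{-n}w,f^{-n}z)\le C\eps$ for all $n\ge0$. If $\eps$ is small, induction shows that $f^{-n}w\in W^{ss}(f^{-n}z)$ for all $n$. Then (N3) gives $w=z$.
\end{proof}

Suppose that the backward orbit of $x$ visits $\La_\ell$ infinitely often. By these two lemmas, the unstable set
\[
W^u(x)=\{z:\ d(f^{-n}z,f^{-n}x)\to0\}
\]
is the union of the sets $f^nW^u_{loc}(f^{-n}x)$ over the visits. It is an immersed $C^1$ submanifold of dimension $\dim F^{cu}-1$, contained in $\La$, on which backward orbits converge exponentially. By Lemma~\ref{lem-ruelle}, this applies almost everywhere to each invariant measure giving no mass to $\Sing$.

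\end{document}
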